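\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eop}{\hfill$\blacksquare$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Optimal Stopping Times for Ranking and Selection\\ with Streaming Input Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many batches of input data are needed to select the best of several simulated designs with a given confidence, when the input model is re-estimated after every batch. Wu, Wang and Zhou gave a valid procedure for this problem, which discards old simulation outputs to balance input uncertainty against stochastic uncertainty. Under their assumptions, we give a procedure that discards nothing and whose expected stopping time is worst-case optimal. Its leading constant is exact as the error probability tends to zero, and its iterated logarithm term for small gaps cannot be avoided. Its dependence on the number of designs and on the input dimension is optimal up to a universal factor. For regular parametric input families, a second procedure attains the optimal constant on every instance with Gaussian outputs. Finally, a regression correction that needs no extra simulation attains the smallest possible asymptotic variance, which removes the trade-off governed by the drop rate.
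\end{abstract}

\section{Introduction}

A simulation model used to compare system designs has two sources of error. Input uncertainty (IU) comes from fitting the input distributions to finitely many observations, and stochastic uncertainty (SU) comes from running finitely many replications. When data arrive in batches, the input model can be refitted at each stage and a few more replications can be run. The outputs then have different, dependent biases. Fixed confidence Ranking and Selection (R\&S) asks for a rule that stops after few stages and returns the best design with probability at least $1-\alpha$.

Wu, Wang and Zhou \cite{WWZ} average the outputs after dropping the oldest fraction $\eta$ of the stages. Their Theorem 1 shows that the resulting procedure, SEIU, is valid, and bounds its expected stopping time. For two designs with performance gap $\Delta$ and constant batch sizes, that bound is asymptotic to $2\tilde V\Delta^{-2}\ln(1/\alpha)$ as $\alpha\to0$, where
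\begin{equation}\label{eq:old}
\tilde V=\Big(\frac{\bar\sigma}{\sqrt{(1-\eta)\bar m}}+\frac{2d\bar L}{1+\sqrt\eta}\max_s\frac{\nu_s}{\sqrt{\bar n_s}}\Big)^2 .
\end{equation}
Here $\bar\sigma$ and $\nu_s$ are sub-Gaussian constants of the outputs and of input source $s$, the batch sizes are $\bar m$ and $\bar n_s$, $\bar L$ is a Lipschitz constant, and $d=\sum_sd_s$ is the dimension of the input parameter. As $\Delta\to0$, the bound has order $\Delta^{-2}\ln(1/\Delta)$. Their Theorem 3 is a central limit theorem in which the variances due to IU and SU are multiplied by
\begin{equation}\label{eq:weights}
\lambda_{I,\eta}=\frac2{1-\eta}+\frac{2\eta\ln\eta}{(1-\eta)^2}>1,\qquad \lambda_{S,\eta}=\frac1{1-\eta}\ge1 .
\end{equation}

It is natural to ask which of these costs belong to the problem and which belong to the method. Our contributions answer this question.
\begin{enumerate}
\item Under the assumptions of \cite[Theorem 1]{WWZ}, we give a valid procedure, SEIU-D, that replaces $\tilde V$ by
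\[
V=\frac{\bar\sigma^2}{\bar m}+\bar L^2\sum_s\frac{d_s^2\nu_s^2}{\bar n_s}
\]
and replaces $\ln(1/\Delta)$ by $\ln\ln(1/\Delta)$. The bound is non-asymptotic and holds for any number of designs (Theorem \ref{thm:upper}).
\item We prove that every term of this bound is necessary (Theorem \ref{thm:lower}).
\item For regular parametric input families, including Poisson and exponential inputs, we find the exact limit of the optimal expected stopping time divided by $\ln(1/\alpha)$, on every instance with Gaussian outputs. A likelihood-based procedure, SEIU-L, attains it (Theorem \ref{thm:lik}).
\item We construct an estimator for which both weights in \eqref{eq:weights} equal $1$, which is best possible (Theorem \ref{thm:clt}).
\end{enumerate}
Like the procedures of \cite{WWZ}, ours treat the simulator as a black box, and the lower bounds concern procedures of this kind. The lower bounds are proved on instances with Gaussian outputs; particular non-Gaussian instances may be easier.

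\subsection{Literature Review}

R\&S with streaming input data was introduced in \cite{WZ19,WWZ}, using the elimination framework of \cite{EMM}. To our knowledge, \cite[Theorem 1]{WWZ} is the best available finite-sample guarantee for the problem, and no lower bound on the stopping time has been given. Gonzalez-Hodar and Song \cite{GS} use a metamodel of the input effect to decide when to stop, with an approximate guarantee of good selection. Fixed budget versions are studied by Wang and Zhou \cite{WZ22,WZ25} and by Song and Kim \cite{SK}. For a finite parameter set, \cite{SK} obtains a posterior convergence rate that adds an input divergence to a simulation rate, and our rate \eqref{eq:I} has a similar form.

Several of our tools come from sequential analysis and best arm identification. Time-uniform bounds obtained by dividing time into epochs go back to \cite{DR}; see \cite{HRMS} for a modern treatment. The iterated logarithm lower bound for a single mean is due to Farrell \cite{Far}, and \cite{JMNB,CL} give bandit versions. Our proof of Theorem \ref{thm:lower}(i) adapts this line of argument. We use change of measure as in \cite{KCG,GK}, with cone-shaped alternatives as in Lipschitz bandits \cite{MCP}. SEIU-L combines Robbins' method of mixtures \cite{Rob} with minimization over the null hypothesis, as in \cite{GK,WRB}.

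The variance that we attain in Theorem \ref{thm:clt} is that of Cheng and Holland \cite{CH} for a static data set. Regression is a familiar way to estimate sensitivity to input parameters \cite{SN}, and least squares with slowly growing information is studied in \cite{LW}. Our point is that the fluctuations of the streaming estimates already supply enough information. Reweighting old outputs by likelihood ratios \cite{FS} is a different approach, which needs the random variates drawn inside the simulator.

Section \ref{sec:form} states the problem and Section \ref{sec:SE} the elimination framework. Sections \ref{sec:D} and \ref{sec:L} present the two procedures and the lower bounds. Section \ref{sec:clt} treats asymptotic normality, Section \ref{sec:IZ} treats indifference zones, and Section \ref{sec:conc} concludes. The proofs are in the appendices.

\section{Problem Formulation}\label{sec:form}

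\subsection{Streaming data and simulation outputs}

There are $K\ge2$ designs, indexed by $\mathcal I=\{1,\dots,K\}$, and $S$ independent input sources. Source $s$ produces i.i.d.\ observations $\zeta_{s,k}$ from a member $P_{\theta^c_s}$ of a known parametric family, where $\theta_s^c\in\R^{d_s}$. The unknown vector $\theta^c=(\theta_s^c)_s$ lies in a known closed set $\Theta\subseteq\R^d$. There are known maps $D_s$ whose mean under $P_{\theta_s}$ is $\theta_s$, and we write $D_{s,k}=D_s(\zeta_{s,k})$.

At stage $t$ we receive $n_s(t)\ge1$ observations from source $s$, and then run $m(t)\ge1$ replications of each design. The batch sizes are deterministic, and their cumulative sums are $N_s(t)$ and $M(t)$. Let $\hat\theta_{s,t}$ be the average of $D_{s,1},\dots,D_{s,N_s(t)}$. The replications are run at $\vartheta_t$, a measurably chosen point of $\Theta$ nearest to $\hat\theta_t$ in $\ell^1$. Thus $\vartheta_t=\hat\theta_t$ whenever $\hat\theta_t\in\Theta$, and always
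\begin{equation}\label{eq:proj}
\|\vartheta_t-\theta^c\|_1\le 2e_t,\qquad e_t:=\|\hat\theta_t-\theta^c\|_1 .
\end{equation}
Given the entire data stream, the output vectors $X_{t,r}\in\R^K$, $r\le m(t)$, are independent, with unknown law $F_{\vartheta_t}$ and mean $\mu(\vartheta_t)$. Their coordinates may be dependent, which allows common random numbers.

Put $\delta_{ij}=\mu_i-\mu_j$. The best design $b$ is the unique maximizer of $\mu_i(\theta^c)$, and $\Delta_i=\delta_{bi}(\theta^c)$. The \emph{gap} is $\min_{i\ne b}\Delta_i$. We use the average of all outputs so far,
\[
\hat\mu_t=\frac1{M(t)}\sum_{\ell\le t}\sum_{r\le m(\ell)}X_{\ell,r},\qquad \hat\delta_{ij,t}=\hat\mu_{i,t}-\hat\mu_{j,t}.
\]

\subsection{Assumptions and validity}

Write $Z\sim subG(v^2)$ if $\E e^{\lambda(Z-\E Z)}\le e^{\lambda^2v^2/2}$ for all real $\lambda$.

\begin{assumption}\label{as:out}
For $i\neq j$ there are known positive constants $\bar\sigma_{ij}=\bar\sigma_{ji}$ and $\bar L_{ij}=\bar L_{ji}$ such that $X_i-X_j\sim subG(\bar\sigma_{ij}^2)$ under every $F_\vartheta$, and $\delta_{ij}$ is $\bar L_{ij}$-Lipschitz on $\Theta$ for the $\ell^1$ norm.
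\end{assumption}

\begin{assumption}\label{as:in}
Each coordinate of $D_{s,1}$ is $subG(\nu_s^2)$ for a known $\nu_s>0$.
\end{assumption}

\begin{assumption}\label{as:batch}
The batch sizes are bounded, $M(t)/t\to\bar m$, and $N_s(t)/t\to\bar n_s$.
\end{assumption}

Assumptions \ref{as:out} and \ref{as:in} follow from the hypotheses of \cite[Theorem 1]{WWZ}, which also require $\Theta$ to be compact. Assumption \ref{as:batch} is \cite[Assumption 4(iv)]{WWZ}, and is not needed for validity. We set $\bar L_{ii}=0$ and assume that $\bar L$ satisfies the triangle inequality. This loses nothing, since $\bar L$ can be replaced by its shortest path distance. If the coordinates of a source are independent, they should be counted as separate sources.

Given the input family and the constants, an \emph{instance} is a pair $(\theta^c,\{F_\vartheta\})$ satisfying Assumption \ref{as:out}. A \emph{procedure} consists of a stopping time $\tau$ and a selection $\hat b$, both based on the data, the outputs and possibly independent randomization. It is \emph{$\alpha$-valid} if $\Pb(\tau<\infty,\hat b\ne b)\le\alpha$ on every instance with a unique best design.

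\section{Sequential Elimination Framework}\label{sec:SE}

Suppose that we have bands $w_{ij,t}=w_{ji,t}$, computable at stage $t$, such that
\begin{equation}\label{eq:cover}
\Pb\big(|\hat\delta_{ij,t}-\delta_{ij}(\theta^c)|\le w_{ij,t}\ \text{ for all $t$ and all } i\ne j\big)\ge1-\alpha .
\end{equation}
Eliminate design $i$ as soon as $\hat\delta_{ji,t}>w_{ij,t}$ for some $j$. On the event in \eqref{eq:cover}, the best design is never eliminated.

The difficulty is the bias of the old outputs. In \cite{WWZ} it is controlled by a deviation bound for each past estimate $\hat\theta_\ell$. We instead compare the old simulation points with the current estimate, through the \emph{path dispersion}
\[
R_t(\theta)=\frac1{M(t)}\sum_{\ell\le t}m(\ell)\|\vartheta_\ell-\theta\|_1,\qquad R_t=R_t(\hat\theta_t).
\]
The bias of $\hat\delta_{ij,t}$ is at most $\bar L_{ij}R_t(\theta^c)\le\bar L_{ij}(R_t+e_t)$. The quantity $R_t$ is observed, so it can be added to the band without spending any error probability. Its typical size is $t^{-1/2}$, with no logarithmic factor. What remains is the error $e_t$ of the current estimate and the simulation noise, and their variances add.

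We keep simulating eliminated designs, and allow them to eliminate others. Otherwise, with small probability, $b$ could be lost and two tied designs could remain, making $\E\tau$ infinite. If eliminated designs are dropped to save computation, validity is unchanged, and the bounds of Theorem \ref{thm:upper} hold for the expectation of $\tau$ restricted to the event in \eqref{eq:cover}.

\section{The SEIU-D Procedure}\label{sec:D}

\subsection{Exact confidence bands}

Define
\[
V_{ij,t}=\frac{\bar\sigma_{ij}^2}{M(t)}+\bar L_{ij}^2\sum_s\frac{d_s^2\nu_s^2}{N_s(t)},\qquad
G_{ij,t}=2\bar\sigma_{ij}\sqrt{\frac{\ln K}{M(t)}}+\sqrt{2\ln2}\,\bar L_{ij}\sum_s\frac{d_s\nu_s}{\sqrt{N_s(t)}} .
\]
To handle varying batch sizes, we use the clock given by $\Pi(1)=0$ and
\[
\Pi(t)-\Pi(t-1)=\min\Big\{1,\ \ln\max\Big(\frac{M(t)}{M(t-1)},\ \max_s\frac{N_s(t)}{N_s(t-1)}\Big)\Big\}.
\]
For constant batch sizes, $\Pi(t)=\ln t$. Let $h_t=\lfloor\Pi(t)\rfloor+1$, and set
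\[
B_t=\ln\frac{2h_t(1+\ln h_t)^2}{\alpha},\quad p_t=\lceil B_t\rceil,\quad \beta_t=B_t+\ln\big(p_t(p_t+1)\big),\quad \rho_t=e^{1/p_t}\sec\frac{\pi}{4p_t}.
\]

\begin{proposition}\label{prop:band}
Let Assumptions \ref{as:out} and \ref{as:in} hold. For arbitrary batch sizes, \eqref{eq:cover} holds with
\begin{equation}\label{eq:band}
w_{ij,t}=\bar L_{ij}R_t+\rho_t\Big(G_{ij,t}+\sqrt{2\beta_tV_{ij,t}}\Big).
\end{equation}
\end{proposition}

\subsection{The procedure and its stopping time}

\textbf{Procedure: SEIU-D}
\begin{itemize}
\item \textbf{Initialization.} Choose $\alpha\in(0,1)$. Set $\mathcal S=\mathcal I$ and $t=1$.
\item \textbf{Step 1.} Read the new data, simulate all designs at $\vartheta_t$, and update $\hat\mu_t$.
\item \textbf{Step 2.} Remove from $\mathcal S$ every $i$ for which $\hat\delta_{ji,t}>w_{ij,t}$ for some $j\in\mathcal I\setminus\{i\}$, with $w_{ij,t}$ given by \eqref{eq:band}.
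\item \textbf{Step 3.} If $|\mathcal S|\ge2$, increase $t$ by one and return to Step 1.
\item \textbf{Output.} Return the design in $\mathcal S$, or any design if $\mathcal S$ is empty.
\end{itemize}

Let $V_{ij}$ and $G_{ij}$ be obtained from $V_{ij,t}$ and $G_{ij,t}$ by replacing $M(t)$ and $N_s(t)$ with $\bar m$ and $\bar n_s$. Put
\[
T=\max_{i\ne b}\frac{V_{bi}}{\Delta_i^2},\qquad T_0=\max_{i\ne b}\frac{G_{bi}^2}{\Delta_i^2},\qquad \cL=\ln\frac1\alpha+\ln(1+\ln^+T),
\]
where $\ln^+=\max(\ln,0)$. By the Cauchy--Schwarz inequality, $T\le T_0\le(4\ln K+2S)T$.

\begin{theorem}\label{thm:upper}
Let Assumptions \ref{as:out} and \ref{as:in} hold.
\begin{enumerate}
\item[(i)] For arbitrary batch sizes, SEIU-D stops almost surely and selects $b$ with probability at least $1-\alpha$.
\item[(ii)] For constant batch sizes, and with a universal constant $C$,
\[
\sqrt{\E\tau}\le1+\sqrt{2T\cL}+C\sqrt{T_0}.
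\]
\item[(iii)] Under Assumption \ref{as:batch}, for every $\epsilon\in(0,1)$,
\[
\sqrt{\E\tau}\le(1+\epsilon)\sqrt{2T\cL}+C_\epsilon\big(1+\sqrt{T_0}\big),
\]
where $C_\epsilon$ depends only on $\epsilon$ and the batch sizes.
\end{enumerate}
\end{theorem}

For fixed $K$ and $S$, this gives $\E\tau\le(2+o(1))T\cL$ as $\alpha\to0$, as the gap tends to $0$, or both. The constant $V$ is smaller than $\tilde V$ in \eqref{eq:old} for every $\eta$. With one scalar source and equal contributions from IU and SU, $\tilde V/V>3$ even for the best $\eta$. With $d$ identical scalar sources, the IU part is smaller by a factor of at least $d$. We have not optimized the lower order terms, and do not claim that our bands are narrower at every stage.

\subsection{Lower bounds}\label{sec:lower}

In this subsection the batch sizes are constant, $\bar\sigma_{ij}=\sigma$ and $\bar L_{ij}=L$. We write $V$ and $G$ for the common values of $V_{ij}$ and $G_{ij}$. An instance with gap $\Delta$ then has $T=V/\Delta^2$ and $T_0=G^2/\Delta^2$. We use the \emph{Gaussian input family}
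\begin{equation}\label{eq:gauss}
\zeta_{s,k}=D_{s,k}=\theta^c_s+\nu_sZ_{s,k}\one,\qquad Z_{s,k}\ \text{i.i.d.\ }\mathcal N(0,1),
\end{equation}
where $\one$ is the vector of ones. It satisfies Assumption \ref{as:in}. We call an instance \emph{standard} if the outputs of the designs are independent and $\mathcal N(\mu_i(\vartheta),\sigma^2/2)$.

\begin{theorem}\label{thm:lower}
Suppose that $\Theta$ contains the $\ell^1$ ball of radius $\Delta^+/L$ about $0$. Consider any $\alpha$-valid procedure for the family \eqref{eq:gauss}.
\begin{enumerate}
\item[(i)] For each $\epsilon\in(0,1)$ there is a number $\cL_\epsilon$, depending only on $\epsilon$, with the following property. If $0<\Delta^-\le\Delta^+$ and
\[
\cL^*:=\ln\frac1\alpha+\ln\Big(1+2\ln\frac{\Delta^+}{\Delta^-}\Big)\ge\cL_\epsilon,
\]
then some standard instance with gap $\Delta\in[\Delta^-,\Delta^+]$ has
\[
\Pb\big(\tau>(1-\epsilon)\,2T\cL^*\big)\ge1-2\alpha-\epsilon .
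\]
This remains true if the procedure may choose its simulation points adaptively.
\item[(ii)] If $\alpha\le1/8$, then for every $\Delta\in(0,\Delta^+]$ some standard instance with gap $\Delta$ has
\[
\E\tau\ge c\,\big(T\ln(1/\alpha)+T_0\big),
\]
where $c>0$ is universal.
\end{enumerate}
\end{theorem}

Taking $\Delta^-=\Delta^+$ in (i) shows that the constant $2$ in front of $T\ln(1/\alpha)$ is exact. Letting $\Delta^-\to0$ with $\alpha$ fixed shows that every valid procedure has $\limsup\E\tau/(2T\ln\ln T)\ge1-2\alpha$ along some sequence of gaps tending to $0$. Taking $\Delta^+=\sqrt V$ gives $\cL^*\ge\cL$, so the two logarithms must be paid simultaneously. Part (ii) shows that the dependence on $K$ and on the input dimension is also unavoidable.

\section{The SEIU-L Procedure}\label{sec:L}

SEIU-D uses the input family only through the constants $\nu_s$. Since the family is known, we can use its likelihood instead.

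\begin{assumption}\label{as:lik}
The set $\Theta$ is compact. For each $s$, the laws $P_{\theta_s}$ have positive densities $f_s(\cdot\mid\theta_s)$ with respect to a common measure, and these are continuous in $\theta_s$. Both $\|D_{s,1}\|_1$ and $\sup_{\theta\in\Theta}|\ln f_s(\zeta_{s,1}\mid\theta_s)-\ln f_s(\zeta_{s,1}\mid\theta^c_s)|$ have finite second moments.
\end{assumption}

This holds for a regular exponential family when $\Theta$ is a compact subset of the interior of its mean parameter space. It therefore covers Poisson and exponential inputs, which are not sub-Gaussian.

Let $\mathcal P_t(\theta)$ be the likelihood of all input data up to stage $t$. Let $Q_t=\int\mathcal P_t\,d\varpi$, where $\varpi$ is any probability measure with support $\Theta$. Define
\[
\mathcal E_{ji,t}(\theta)=\frac{Q_t}{\mathcal P_t(\theta)}\int_0^\infty\exp\Big\{M(t)\Big(\lambda\big[\hat\delta_{ji,t}-\bar L_{ij}R_t(\theta)\big]-\frac{\lambda^2\bar\sigma_{ij}^2}2\Big)\Big\}e^{-\lambda}\,d\lambda .
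\]
This measures the evidence against the hypothesis that $\theta^c=\theta$ and that $i$ is at least as good as $j$.

\medskip\noindent\textbf{Procedure: SEIU-L.} Run SEIU-D with the following second step.
\begin{itemize}
\item \textbf{Step 2.} Remove from $\mathcal S$ every $i$ for which $\inf_{\theta\in\Theta}\mathcal E_{ji,t}(\theta)\ge(K-1)/\alpha$ for some $j\in\mathcal I\setminus\{i\}$.
\end{itemize}

Let $\Psi(\theta)=\sum_s\bar n_s\,\mathrm{KL}(P_{\theta_s^c}\,\|\,P_{\theta_s})$, and put
\begin{equation}\label{eq:I}
I=\min_{i\ne b}\ \inf_{\theta\in\Theta}\Big\{\Psi(\theta)+\frac{\bar m}{2\bar\sigma_{bi}^2}\big(\Delta_i-\bar L_{bi}\|\theta-\theta^c\|_1\big)_+^2\Big\}.
\end{equation}

\begin{theorem}\label{thm:lik}
Let Assumptions \ref{as:out} and \ref{as:batch} hold.
\begin{enumerate}
\item[(i)] Under Assumption \ref{as:lik}, SEIU-L is $\alpha$-valid, $I>0$, and
\[
\limsup_{\alpha\to0}\frac{\E\tau}{\ln(1/\alpha)}\le\frac1I .
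\]
\item[(ii)] Let the input family be arbitrary. Suppose that $F_\vartheta=\mathcal N(\mu(\vartheta),\Sigma)$, where $\mu$ is continuous, $\Sigma$ is positive definite and $\mathrm{Var}(X_i-X_j)=\bar\sigma_{ij}^2$. Then every family of $\alpha$-valid procedures satisfies
\[
\liminf_{\alpha\to0}\frac{\E\tau}{\ln(1/\alpha)}\ge\frac1I .
\]
\end{enumerate}
\end{theorem}

For the family \eqref{eq:gauss} with $\Theta=\R^d$, minimizing the quadratic in \eqref{eq:I} gives $1/I=2T$. So the leading constant of SEIU-D is optimal on \emph{every} instance covered by (ii), and not only in the worst case. This includes instances in which $\mu$ does not depend on $\vartheta$. Hence no valid procedure that simulates at $\vartheta_t$ can replace the Lipschitz constant by the true gradient in the limit $\alpha\to0$.

\section{Asymptotic Normality}\label{sec:clt}

For estimation, in contrast, the true gradient can be learned and used.

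\begin{assumption}\label{as:clt}
The covariances $\Sigma_{D,s}$ of $D_{s,1}$ and $\Sigma(\vartheta)$ of $F_\vartheta$ are finite. The point $\theta^c$ is interior to $\Theta$, $\mu$ is differentiable at $\theta^c$, and $\Sigma(\cdot)$ is continuous at $\theta^c$. The variable $\|X\|_2^2$ is uniformly integrable under the laws $F_\vartheta$ with $\vartheta$ in some neighborhood of $\theta^c$.
\end{assumption}

The corresponding result in \cite{WWZ} requires two continuous derivatives. Its proof also uses uniform integrability, through the hypotheses of its Lemma 3.

We regress the outputs on the past estimates and evaluate the fit at the current one. Let
\[
\bar\theta_t=\frac1{M(t)}\sum_{\ell\le t}m(\ell)\hat\theta_\ell,\qquad H_t=\sum_{\ell\le t}m(\ell)(\hat\theta_\ell-\bar\theta_t)(\hat\theta_\ell-\bar\theta_t)^\intercal,
\]
\[
\hat g_t=(H_t+\mathrm{Id})^{-1}\sum_{\ell\le t}\sum_{r\le m(\ell)}(\hat\theta_\ell-\bar\theta_t)X_{\ell,r}^\intercal,\qquad
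\tilde\mu_t=\hat\mu_t+\hat g_t^\intercal(\hat\theta_t-\bar\theta_t).
\]

\begin{theorem}\label{thm:clt}
Let Assumptions \ref{as:batch} and \ref{as:clt} hold. Let $g=\nabla\mu(\theta^c)\in\R^{d\times K}$ and $\bar\Sigma_D=\mathrm{diag}(\Sigma_{D,s}/\bar n_s)$. Then
\[
\sqrt t\,\big(\tilde\mu_t-\mu(\theta^c)\big)\Rightarrow\mathcal N\big(0,\ g^\intercal\bar\Sigma_D\,g+\bar m^{-1}\Sigma(\theta^c)\big).
\]
\end{theorem}

Taking differences of coordinates gives the limit in \cite[Theorem 3]{WWZ} with both weights \eqref{eq:weights} replaced by $1$. The proof shows that $H_t$ grows only like $\ln t$, so the convergence may be slow.

The covariance cannot be reduced in general. Take $\Theta=\R^d$, Gaussian data, and $F_\vartheta=\mathcal N(a+g^\intercal\vartheta,\Sigma)$, with only $a$ and $\theta^c$ unknown. The vectors $X_{\ell,r}-g^\intercal\vartheta_\ell$ are then an i.i.d.\ $\mathcal N(a,\Sigma)$ sample, independent of the data. Sample means are minimax for linear functionals of Gaussian means \cite[Chapter 5]{LC}. So every estimator of $u^\intercal\mu(\theta^c)$ has worst-case mean squared error at least $u^\intercal[g^\intercal\mathrm{diag}(\Sigma_{D,s}/N_s(t))g+\Sigma/M(t)]u$.

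\section{Extension to the Indifference Zone Setting}\label{sec:IZ}

Suppose that any design within $\epsilon_0>0$ of the best is acceptable. Stop at the first stage at which some $j$ satisfies $\hat\delta_{ji,t}+\epsilon_0>w_{ij,t}$ for all $i\ne j$, and return this $j$.

\begin{corollary}\label{cor:IZ}
Under Assumptions \ref{as:out} and \ref{as:in}, this rule returns an acceptable design with probability at least $1-\alpha$. Parts (ii) and (iii) of Theorem \ref{thm:upper} hold with $\Delta_i+\epsilon_0$ in place of $\Delta_i$. The best design need not be unique.
\end{corollary}

\section{Conclusion and Future Directions}\label{sec:conc}

To leading order, the staleness of old simulation outputs costs nothing. In selection, it can be absorbed by an observable term of lower order, and the resulting stopping time is optimal. In estimation, it can be removed by regression.

Several questions remain. Theorem \ref{thm:lower}(i) shows that simulating away from the current estimate cannot improve the worst-case leading constant, but it may help on individual instances. We have not found the instance-optimal constant for non-Gaussian outputs. The numerical performance of the procedures at moderate confidence levels has not been studied here.

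\appendix

\section{Proofs for SEIU-D}

Write $Z\in\cG(a,v)$ if $\E e^{\lambda Z}\le\exp(\lambda a+\lambda^2v^2/2)$ for all $\lambda\ge0$. By Chernoff's bound, this implies $\Pb(Z>a+vy)\le e^{-y^2/2}$ for $y\ge0$.

\begin{lemma}\label{lem:G}
(a) If $Z_k\in\cG(a_k,v_k)$, then $\sum Z_k\in\cG(\sum a_k,\sum v_k)$. If the $Z_k$ are independent, $\sum v_k$ can be replaced by $(\sum v_k^2)^{1/2}$.

(b) If $Z_1,\dots,Z_n\in\cG(0,v)$, then $\max_kZ_k\in\cG(v\sqrt{2\ln n},v)$.
\end{lemma}

\noindent\textbf{Proof.}
Part (a) follows from H\"older's inequality with exponents $(\sum_jv_j)/v_k$, or from independence. For (b), Jensen's inequality gives, for any $q\ge1$,
\[
\ln\E e^{\lambda\max Z_k}\le\frac1q\ln\sum_k\E e^{q\lambda Z_k}\le\frac{\ln n}q+\frac{q\lambda^2v^2}2 .
\]
Take $q=1+\sqrt{2\ln n}/(\lambda v)$. \eop

Let $\varepsilon_{\ell,r}=X_{\ell,r}-\mu(\vartheta_\ell)$, and define
\[
A_t=\max_{i\ne j}\frac1{\bar\sigma_{ij}}\sum_{\ell\le t}\sum_{r\le m(\ell)}(\varepsilon_{\ell,r,i}-\varepsilon_{\ell,r,j}),\qquad
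Y_{s,t}=\Big\|\sum_{k\le N_s(t)}(D_{s,k}-\theta_s^c)\Big\|_1 .
\]
Both are nonnegative submartingales for the filtration $\mathcal F_t$ of data and outputs, since they are convex functions of martingales. Also $e_t=\sum_sY_{s,t}/N_s(t)$. By Assumption \ref{as:out},
\begin{equation}\label{eq:decomp}
|\hat\delta_{ij,t}-\delta_{ij}(\theta^c)|\le\bar\sigma_{ij}\frac{A_t}{M(t)}+\bar L_{ij}R_t(\theta^c).
\end{equation}
Apply Lemma \ref{lem:G}(b) to the $K(K-1)$ ordered pairs. Apply it also to the two signs of each coordinate of the sum in $Y_{s,t}$, and add the coordinates using part (a). This gives
\begin{equation}\label{eq:types}
A_t\in\cG\big(2\sqrt{M(t)\ln K},\sqrt{M(t)}\big),\qquad
Y_{s,t}\in\cG\big(d_s\nu_s\sqrt{2N_s(t)\ln2},\ d_s\nu_s\sqrt{N_s(t)}\big).
\end{equation}
The first bound holds conditionally on the whole data stream, and the processes $Y_{s,\cdot}$ are independent for different $s$.

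\medskip\noindent\textbf{Proof of Proposition \ref{prop:band}.}
Fix $h\ge1$, and let $B,p,\beta$ be the values of $B_t,p_t,\beta_t$ when $h_t=h$. Split $[h-1,h)$ into $p$ half-open intervals of length $1/p$. Call the set of stages whose clock lies in one such interval an \emph{epoch}. Epochs are finite because $\Pi(t)\to\infty$. Consider a nonempty epoch, with first stage $t_1$ and last stage $t_2$. The increments of $\Pi$ inside it are less than $1$, so the cap in the definition of $\Pi$ is inactive. Hence $M(t_2)\le e^{1/p}M(t_1)$, and likewise for each $N_s$.

By \eqref{eq:types} and Lemma \ref{lem:G}(a), we have $A_{t_2}/M(t_1)\in\cG(a,v)$ given the data, and $\sum_sY_{s,t_2}/N_s(t_1)\in\cG(a',v')$. Here
\[
v=\frac{\sqrt{M(t_2)}}{M(t_1)},\quad a=2v\sqrt{\ln K},\quad v'^2=\sum_s\frac{d_s^2\nu_s^2N_s(t_2)}{N_s(t_1)^2},\quad a'=\sqrt{2\ln2}\sum_s\frac{d_s\nu_s\sqrt{N_s(t_2)}}{N_s(t_1)} .
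\]
For $t$ in the epoch, we have $\sqrt{M(t_2)}/M(t_1)\le e^{1/p}/\sqrt{M(t)}$, and likewise for each $N_s$. Therefore
\begin{equation}\label{eq:cmp}
\bar\sigma_{ij}a+\bar L_{ij}a'\le e^{1/p}G_{ij,t},\qquad \bar\sigma_{ij}^2v^2+\bar L_{ij}^2v'^2\le e^{2/p}V_{ij,t}.
\end{equation}
Put
\[
\xi_t=\Big(\frac{A_t/M(t_1)-a}{v},\ \frac{\sum_sY_{s,t}/N_s(t_1)-a'}{v'}\Big)\in\R^2 .
\]
Let $u$ be a unit vector with nonnegative entries. Then $u^\intercal\xi_t$ is a submartingale. Conditioning on the data shows that $u^\intercal\xi_{t_2}\in\cG(0,1)$. Doob's inequality for $\exp(\sqrt{2\beta}\,u^\intercal\xi_t)$ shows that $u^\intercal\xi_t$ exceeds $\sqrt{2\beta}$ during the epoch with probability at most $e^{-\beta}$.

Take a union bound over the $p+1$ directions at angles $k\pi/(2p)$, $0\le k\le p$, over the $p$ epochs, and over $h$. The total probability is at most
\[
\sum_{h\ge1}p(p+1)e^{-\beta}=\sum_{h\ge1}\frac{\alpha}{2h(1+\ln h)^2}\le\alpha .
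\]
Every unit vector in the positive quadrant is a nonnegative combination of two adjacent directions, with coefficients summing to at most $\sec(\pi/4p)$. So, outside the exceptional event, $u^\intercal\xi_t\le\sqrt{2\beta}\sec(\pi/4p)$ for all such $u$. Choose $u$ proportional to $(\bar\sigma_{ij}v,\bar L_{ij}v')$. Using \eqref{eq:cmp}, $M(t)\ge M(t_1)$ and $N_s(t)\ge N_s(t_1)$, we obtain
\[
\bar\sigma_{ij}\frac{A_t}{M(t)}+\bar L_{ij}e_t\le\rho_t\Big(G_{ij,t}+\sqrt{2\beta_tV_{ij,t}}\Big).
\]
The result now follows from \eqref{eq:decomp} and $R_t(\theta^c)\le R_t+e_t$. \eop

\noindent\textbf{Proof of Theorem \ref{thm:upper}.}
(i) Validity follows from Proposition \ref{prop:band}. We have $h_t\le t$ and $M(t),N_s(t)\ge t$, so the deterministic part of $w_{ij,t}$ tends to $0$. The strong law gives $e_t\to0$ almost surely, and hence $R_t\to0$ and $R_t(\theta^c)\to0$. By \eqref{eq:types} and the Borel--Cantelli lemma, $A_t/M(t)\to0$. Thus $b$ eventually eliminates every other design.

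(ii) and (iii). Choose $U\ge1$, $\gamma\in[1,2]$ and an integer $t_0\ge1$ such that all ratios $m(t)/\bar m$ and $n_s(t)/\bar n_s$ lie in $[1/U,U]$, and
\[
M(t)\ge\bar mt/\gamma^2,\qquad N_s(t)\ge\bar n_st/\gamma^2\qquad(t\ge t_0).
\]
In (ii) we can take $U=\gamma=t_0=1$. In (iii) we take $\gamma=1+\epsilon$. Below, $C$ and $C'$ denote constants that depend only on $U$.

\emph{The random terms.} Let $\bar e_t=M(t)^{-1}\sum_{\ell\le t}m(\ell)e_\ell$. By \eqref{eq:proj}, $R_t(\theta^c)\le2\bar e_t$ and $R_t\le2\bar e_t+e_t$. So \eqref{eq:decomp} gives
\begin{equation}\label{eq:margin}
\hat\delta_{bi,t}-w_{bi,t}\ge\Delta_i-\Big[\bar\sigma_{bi}\frac{A_t}{M(t)}+\bar L_{bi}(4\bar e_t+e_t)\Big]-\rho_t\Big(G_{bi,t}+\sqrt{2\beta_tV_{bi,t}}\Big).
\end{equation}
Since $\sum_{\ell\le t}\ell^{-1/2}\le2\sqrt t$, Lemma \ref{lem:G}(a) and \eqref{eq:types} show that $4\bar e_t+e_t\in\cG(a,a)$ with $a=C\sum_sd_s\nu_s/\sqrt{\bar n_st}$. Fix $y\ge0$. With probability at least $1-2e^{-y^2/2}$, the bracket in \eqref{eq:margin} is at most $C(1+y)G_{bi}/\sqrt t$ for all $i\ne b$ simultaneously.

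\emph{The threshold.} We have $B_t\ge\ln2$ and $\rho_t\le1+C/p_t$. Using $\sqrt{z+z'}\le\sqrt z+z'/(2\sqrt z)$ twice gives
\[
\rho_t\sqrt{2\beta_t}\le\sqrt{2B_t}+C\le\sqrt{2\ln(1/\alpha)+2\ln h_t}+C'.
\]
Moreover, $\Pi(t)\le\sum_{\ell=2}^tU^2/(\ell-1)$, so $h_t\le2U^2(1+\ln t)$. Define $x>0$ by $t=\gamma^2Tx^2$. Then
\[
1+\ln t\le(1+\ln4)(1+\ln^+T)(1+2\ln^+x),\qquad \ln(1+2\ln^+x)\le x .
\]
Hence $\rho_t\sqrt{2\beta_t}\le\sqrt{2\cL+2x}+C$.

\emph{Conclusion.} For $t\ge t_0$, we have $\sqrt{V_{bi,t}}\le\Delta_i/x$. We also have $G_{bi,t}\le CG_{bi}/\sqrt t$ and $G_{bi}/\sqrt t\le\Delta_i\sqrt{T_0/T}/x$. On the event above, and since $T_0\ge T$, the right side of \eqref{eq:margin} is therefore positive for all $i\ne b$ provided that
\[
x-\sqrt{2\cL+2x}>C(1+y)\sqrt{T_0/T}.
\]
Let $z=\sqrt{2\cL+4}\ge2$. For $x\ge z$,
\[
\sqrt{2\cL+2x}\le z+x/z\le z+1+(x-z)/2 .
\]
So the condition holds whenever $x\ge x_y:=\sqrt{2\cL}+C'(1+y)\sqrt{T_0/T}$. Apply this at the first integer $t\ge\max(t_0,\gamma^2Tx_y^2)$, which is at most $t_0+\gamma^2Tx_y^2$. We obtain
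\[
\Pb\Big(\sqrt\tau>\sqrt{t_0}+\gamma\sqrt{2T\cL}+2C'(1+y)\sqrt{T_0}\Big)\le2e^{-y^2/2}\qquad(y\ge0).
\]
The triangle inequality in $L^2$ now gives $\sqrt{\E\tau}\le\sqrt{t_0}+\gamma\sqrt{2T\cL}+C\sqrt{T_0}$. \eop

\noindent\textbf{Proof of Corollary \ref{cor:IZ}.}
On the event in \eqref{eq:cover}, the returned design $j$ has $\delta_{ji}(\theta^c)>-\epsilon_0$ for all $i$. Fix any best design $b$. The rule has stopped once $\hat\delta_{bi,t}+\epsilon_0-w_{bi,t}>0$ for all $i\ne b$. Add $\epsilon_0$ to both sides of \eqref{eq:margin} and repeat the preceding proof. \eop

\section{Proofs of the Lower Bounds}

Let $\Lambda_t$ be the log-likelihood ratio of an instance $\Pb$ against an instance $\Pb'$, for the first $t$ stages. For every $E\in\mathcal F_t$ and every real $y$,
\begin{equation}\label{eq:com}
\Pb(E)\le e^y\,\Pb'(E)+\Pb(\Lambda_t>y).
\end{equation}

\begin{lemma}\label{lem:tie}
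Consider an instance with Gaussian outputs whose covariance is constant and positive definite. If design $j$ is not the unique best, then every $\alpha$-valid procedure has $\Pb(\tau<\infty,\hat b=j)\le\alpha$.
\end{lemma}

\noindent\textbf{Proof.}
Some $k\ne j$ is a best design. Adding a positive constant to $\mu_k$ makes it the unique best. As this constant tends to $0$, the law of the first $t$ stages converges in total variation. Hence $\Pb(\tau\le t,\hat b=j)\le\alpha$ for every $t$. \eop

\noindent\textbf{Proof of Theorem \ref{thm:lower}(i).}
For $0\le\Delta\le\Delta^+$, put $\kappa=\Delta/V$ and $a=\kappa\sigma^2/\bar m$. Let $\Pb_\Delta$ be the standard instance with
\[
\theta_s^c=\frac{\kappa Ld_s\nu_s^2}{\bar n_s}\one,\qquad \mu_1(\vartheta)=\frac a2+L\one^\intercal\vartheta,\qquad \mu_2\equiv-\frac a2,\qquad \mu_j\equiv-\Delta^+\ \ (j\ge3).
\]
Then $\|\theta^c\|_1\le\Delta/L$ and $\delta_{12}(\theta^c)=\kappa V=\Delta$. For $\Delta>0$, the best design is $1$ and the gap is $\Delta$.

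The likelihood ratio of $\Pb_\Delta$ against $\Pb_0$ depends only on the data and on the pairs $(X_{\ell,r,1}-L\one^\intercal\vartheta_\ell,\ X_{\ell,r,2})$. These pairs are i.i.d.\ Gaussian, however the simulation points are chosen. The divergence per stage is
\[
\frac{\bar ma^2}{2\sigma^2}+\sum_s\frac{\kappa^2L^2d_s^2\nu_s^2}{2\bar n_s}=\frac{\Delta^2}{2V}.
\]
Thus, under $\Pb_\Delta$, $\Lambda_t$ is normal with mean $t\Delta^2/(2V)$ and variance twice its mean.

Assume $\cL^*\ge e$. Let $J=1+\lfloor\ln(\Delta^+/\Delta^-)/\ln\cL^*\rfloor$ and $t^{(0)}=0$. For $1\le k\le J$, define
\[
\Delta^{(k)}=\Delta^+(\cL^*)^{1-k}\in[\Delta^-,\Delta^+],\qquad t^{(k)}=\big\lfloor(1-\epsilon)\,2V\cL^*/(\Delta^{(k)})^2\big\rfloor .
\]
The events $E_k=\{t^{(k-1)}<\tau\le t^{(k)},\ \hat b=1\}$ are disjoint. By Lemma \ref{lem:tie}, some $k$ has
\[
\Pb_0(E_k)\le\alpha/J\le(1+2\ln\cL^*)e^{-\cL^*},
\]
where we used $1+2\ln(\Delta^+/\Delta^-)\le J(1+2\ln\cL^*)$. Fix this $k$ and put $\Delta=\Delta^{(k)}$. Inequality \eqref{eq:com} with $y=(1-\epsilon/2)\cL^*$, together with Chebyshev's inequality, gives
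\[
\Pb_\Delta(E_k)\le(1+2\ln\cL^*)e^{-\epsilon\cL^*/2}+\frac8{\epsilon^2\cL^*}.
\]
The divergence over the first $t^{(k-1)}$ stages is at most $1/\cL^*$. By Pinsker's inequality and Lemma \ref{lem:tie},
\[
\Pb_\Delta(\tau\le t^{(k-1)},\hat b=1)\le\alpha+(2\cL^*)^{-1/2}.
\]
Finally, $\Pb_\Delta(\tau<\infty,\hat b\ne1)\le\alpha$. Adding the three bounds gives $\Pb_\Delta(\tau\le t^{(k)})\le2\alpha+\epsilon$ once $\cL^*$ is large enough in terms of $\epsilon$. \eop

\noindent\textbf{Proof of Theorem \ref{thm:lower}(ii).}
Let $a_s=Ld_s\nu_s/\sqrt{\bar n_s}$ and $A=\sum_sa_s$. It suffices to find instances with gap $\Delta$ on which $\Delta^2\E\tau$ is at least a constant times $V\ln(1/\alpha)$, $\sigma^2\ln K/\bar m$ and $A^2$, respectively.

\emph{The confidence term.} Use $\Pb_\Delta$ and $\Pb_0$ above, with $t=\lfloor V/(4\Delta^2)\rfloor$. Pinsker's inequality gives $\Pb_\Delta(\tau\le t)\le2\alpha+1/4\le1/2$. Therefore
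\begin{equation}\label{eq:basic}
\E\tau\ge V/(8\Delta^2).
\end{equation}
This suffices if $\ln(1/\alpha)<\cL_{1/2}$. Otherwise, apply part (i) with $\epsilon=1/2$ and both endpoints equal to $\Delta$.

\emph{The number of designs.} By \eqref{eq:basic}, we may assume $K\ge16$. Take $\theta^c=0$ and $t=\lfloor\sigma^2\ln K/(8\bar m\Delta^2)\rfloor$. When $\mu\equiv0$, some $j$ gives the event $E=\{\tau\le t,\hat b=j\}$ probability at most $1/K$. Let $\Pb$ be the instance with $\mu_j\equiv\Delta$ and all other means $0$. Its divergence from the instance $\mu\equiv0$ over $t$ stages is $t\bar m\Delta^2/\sigma^2\le(\ln K)/8$. The data processing inequality gives $\Pb(E)\ln K-\ln2\le(\ln K)/8$. Hence $\Pb(\tau\le t)\le3/8+\alpha\le1/2$.

\emph{The input dimension.} If $\sum_sa_s^2>A^2/12$, then $A^2<12V$ and \eqref{eq:basic} suffices. So assume that the weights $q_s=a_s/A$ satisfy $\sum_sq_s^2\le1/12$. Consider the two instances with
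\[
\theta^c=0,\qquad \mu_1(\vartheta)=\pm(\Delta-L\|\vartheta\|_1)_+,\qquad \mu_2\equiv0,\qquad \mu_j\equiv-\Delta\ \ (j\ge3).
\]
Both have gap $\Delta$, and their best designs differ. Let $H$ be the event that $\|\vartheta_\ell\|_1<\Delta/L$ for some $\ell\le t$. The two instances can be coupled so that their first $t$ stages agree outside $H$. Hence, on either instance, $\Pb(\tau\le t)\le2\alpha+\Pb(H)$.

If $\|\vartheta_\ell\|_1<\Delta/L$, then $\vartheta_\ell$ is interior to $\Theta$, so $\vartheta_\ell=\hat\theta_\ell$. By Brownian time inversion, we can write $L\|\hat\theta_\ell\|_1=\sum_sa_s|W_s(1/\ell)|$ for all $\ell$, with independent standard Brownian motions $W_s$. On $H$, there is thus a time $u\ge1/t$ with $\sum_sq_s|W_s(u)|<r:=\Delta/A$.

Draw three indices from the distribution $(q_s)$, independently of each other and of $W$. Given a path in $H$, Markov's inequality shows that each index has $|W_s(u)|<4r$ with probability at least $3/4$. Two of the indices coincide with probability at most $1/4$. So, with probability at least $27/64-1/4=11/64$, they are distinct and the three corresponding coordinates lie in the Euclidean ball of radius $4\sqrt3\,r$ at time $u$.

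A three-dimensional Brownian motion started at $x$ hits this ball with probability at most $4\sqrt3\,r/\|x\|_2$. Its position $x$ at time $1/t$ satisfies $\E\|x\|_2^{-1}=\sqrt{2t/\pi}$. By Fubini's theorem,
\[
\Pb(H)\le\tfrac{64}{11}\cdot4\sqrt3\,r\sqrt{2t/\pi}\le33\,\Delta\sqrt t/A .
\]
Taking $t=\lfloor A^2/(132\Delta)^2\rfloor$ gives $\Pb(\tau>t)\ge1/2$. \eop

\noindent\textbf{Proof of Theorem \ref{thm:lik}(ii).}
Fix $i\ne b$ and $\theta'\in\Theta$ with $\Psi(\theta')<\infty$. Let $x=(\Delta_i-\bar L_{bi}\|\theta'-\theta^c\|_1)_+$ and $z=x\Sigma(\mathbf u_b-\mathbf u_i)/\bar\sigma_{bi}^2$, where the $\mathbf u_j$ are the coordinate vectors. Let $\Pb'$ have input parameter $\theta'$ and Gaussian outputs with covariance $\Sigma$ and means
\[
\mu'_j(\vartheta)=\mu_j(\theta^c)-z_j+\bar L_{bj}\|\vartheta-\theta^c\|_1 .
\]
Assumption \ref{as:out} holds for $\Pb'$, because $|\bar L_{bj}-\bar L_{bk}|\le\bar L_{jk}$. Also
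\[
\mu'_b(\theta')-\mu'_i(\theta')=\Delta_i-x-\bar L_{bi}\|\theta'-\theta^c\|_1\le0 .
\]
By Lemma \ref{lem:tie}, $\Pb'(\tau<\infty,\hat b=b)\le\alpha$.

Under $\Pb$, the vectors $z_\ell=\mu(\vartheta_\ell)-\mu'(\vartheta_\ell)$ converge to $z$ almost surely. The outputs contribute
\[
\sum_{\ell\le t}\sum_{r\le m(\ell)}\Big(\tfrac12z_\ell^\intercal\Sigma^{-1}z_\ell+z_\ell^\intercal\Sigma^{-1}\varepsilon_{\ell,r}\Big)
\]
to $\Lambda_t$. Given the data, the noise part is centered with variance $O(t)$. Since $z^\intercal\Sigma^{-1}z=x^2/\bar\sigma_{bi}^2$, the law of large numbers for the input data yields
\[
\Lambda_t/t\to I':=\Psi(\theta')+\frac{\bar mx^2}{2\bar\sigma_{bi}^2}\quad\text{in probability}.
\]
Here $I'>0$, because $\Psi(\theta')=0$ forces $\theta'=\theta^c$ and then $x=\Delta_i$. Apply \eqref{eq:com} to $E=\{\tau\le t,\hat b=b\}$, with $t=\lfloor(1-\epsilon)\ln(1/\alpha)/I'\rfloor$ and $y=(1-\epsilon/2)\ln(1/\alpha)$. This gives
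\[
\Pb(\tau\le t)\le\alpha+\alpha^{\epsilon/2}+\Pb(\Lambda_t>y)\to0\qquad(\alpha\to0).
\]
Let $\epsilon\to0$, and optimize over $i$ and $\theta'$. \eop

\section{Proofs for SEIU-L}

We use the following case of \cite[Theorem 3]{BK}. If $\bar Z_k$ is the average of $k$ i.i.d.\ centered variables with finite variance, then
\begin{equation}\label{eq:BK}
\sum_{n\ge1}\Pb\Big(\sup_{k\ge n}|\bar Z_k|>\epsilon\Big)<\infty\qquad\text{for every }\epsilon>0 .
\end{equation}

\noindent\textbf{Proof of Theorem \ref{thm:lik}(i).}
\emph{Validity.} For $j\ne b$, we have $\delta_{jb}(\vartheta)\le\bar L_{jb}\|\vartheta-\theta^c\|_1$ on $\Theta$. So, for each $\theta\in\Theta$ and $\lambda\ge0$, the process
\[
\frac{\mathcal P_t(\theta)}{\mathcal P_t(\theta^c)}\prod_{\ell\le t}\prod_{r\le m(\ell)}\exp\Big\{\lambda\big(X_{\ell,r,j}-X_{\ell,r,b}-\bar L_{jb}\|\vartheta_\ell-\theta^c\|_1\big)-\frac{\lambda^2\bar\sigma_{jb}^2}2\Big\}
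\]
is a nonnegative supermartingale starting at $1$. To see this, integrate first over the new outputs and then over the new data. The process $\mathcal E_{jb,t}(\theta^c)$ is a mixture of these. By Ville's inequality, it ever reaches $(K-1)/\alpha$ with probability at most $\alpha/(K-1)$. Summing over $j$, design $b$ is eliminated with probability at most $\alpha$.

\emph{Positivity.} By dominated convergence, $\Psi$ is continuous, and it vanishes only at $\theta^c$. The expression in \eqref{eq:I} is therefore continuous and positive on the compact set $\Theta$. Hence $I>0$.

\emph{Good stages.} Fix $\epsilon\in(0,1)$. Call stage $t$ \emph{good} if
\[
\sup_{\theta\in\Theta}\Big|\frac1t\ln\frac{\mathcal P_t(\theta^c)}{\mathcal P_t(\theta)}-\Psi(\theta)\Big|\le\epsilon,\qquad R_t(\theta^c)\le\epsilon,\qquad \frac{A_t}{M(t)}\le\epsilon .
\]
We claim that $b_\epsilon:=\sum_t\Pb(t\text{ is not good})$ is finite.

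For the first condition, fix a small $\epsilon'>0$. By continuity, dominated convergence and compactness, $\Theta$ is covered by finitely many relatively open sets with the following property. On each set, and for each $s$, the supremum and the infimum of $\ln[f_s(\zeta_{s,1}\mid\theta_s^c)/f_s(\zeta_{s,1}\mid\theta_s)]$ have means within $\epsilon'$ of each other. These finitely many variables have finite variance. Apply \eqref{eq:BK} to each of them, and use $N_s(t)\ge t$ and $N_s(t)/t\to\bar n_s$.

For the second condition, note that
\[
R_t(\theta^c)\le\mathrm{diam}(\Theta)\frac{M(\lfloor\epsilon't\rfloor)}{M(t)}+2\sup_{\ell>\epsilon't}e_\ell,
\]
and apply \eqref{eq:BK} to the coordinates of $D_{s,k}-\theta_s^c$. For the third, use the first bound in \eqref{eq:types}, which needs only Assumption \ref{as:out}. This proves the claim.

\emph{Growth of the evidence.} Let $t$ be good and let $i\ne b$. Below, $C$ does not depend on $\alpha$, $\epsilon$, $t$ or $\theta$. Restricting the integral defining $Q_t$ to $\{\Psi<\epsilon\}$, which has positive measure, gives
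\[
\ln\frac{Q_t}{\mathcal P_t(\theta)}\ge t\Psi(\theta)-3\epsilon t+\ln\varpi(\Psi<\epsilon).
\]
By \eqref{eq:decomp} and $R_t(\theta)\le\|\theta-\theta^c\|_1+\epsilon$,
\[
\hat\delta_{bi,t}-\bar L_{bi}R_t(\theta)\ge x:=\Delta_i-\bar L_{bi}\|\theta-\theta^c\|_1-(\bar\sigma_{bi}+2\bar L_{bi})\epsilon ,
\]
and $|x|\le C$. Restrict the integral over $\lambda$ to the interval of length $1/M(t)$ starting at $x_+/\bar\sigma_{bi}^2$. This shows that its logarithm is at least $M(t)x_+^2/(2\bar\sigma_{bi}^2)-\ln M(t)-C$.

Combining the two bounds, there is a deterministic $t_\epsilon$, independent of $\alpha$, such that
\[
\inf_{\theta\in\Theta}\ln\mathcal E_{bi,t}(\theta)\ge t(I-C\epsilon)
\]
for all $i\ne b$ at every good stage $t\ge t_\epsilon$. For small $\epsilon$, summing $\Pb(\tau>t)$ over $t$ gives
\[
\E\tau\le1+t_\epsilon+\frac{\ln((K-1)/\alpha)}{I-C\epsilon}+b_\epsilon .
\]
Let $\alpha\to0$, and then $\epsilon\to0$. \eop

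\section{Proof of Asymptotic Normality}

Put $x_\ell=\hat\theta_\ell-\theta^c$ and $\bar x_t=\bar\theta_t-\theta^c$. Norms in this appendix are Euclidean. Since $\E\|x_\ell\|^2=O(1/\ell)$, both $\|\bar x_t\|$ and $M(t)^{-1}\sum_{\ell\le t}m(\ell)\|x_\ell\|$ are $O_p(t^{-1/2})$.

\begin{lemma}\label{lem:H}
Under Assumptions \ref{as:batch} and \ref{as:clt}, both $\sum_{\ell\le t}m(\ell)x_\ell x_\ell^\intercal/\ln t$ and $H_t/\ln t$ converge in probability to $\bar m\bar\Sigma_D$.
\end{lemma}

\noindent\textbf{Proof.}
The matrices $\sum_{\ell\le t}m(\ell)x_\ell x_\ell^\intercal$ and $H_t$ differ by $M(t)\bar x_t\bar x_t^\intercal=O_p(1)$, so it suffices to treat the first. We have $\ell\,\E x_\ell x_\ell^\intercal\to\bar\Sigma_D$. Summation by parts gives $\sum_{\ell\le t}m(\ell)/\ell\sim\bar m\ln t$. So the means converge to the stated limit.

Suppose first that the $D_{s,k}$ are bounded, and fix coordinates $a,a'$. For $\ell\le k$, the conditional mean of $x_{k,a}x_{k,a'}$ given the data up to stage $\ell$ is a constant plus $c_{\ell k}\,x_{\ell,a}x_{\ell,a'}$. Here $c_{\ell k}$ is a product of two ratios $N_s(\ell)/N_s(k)$, so $c_{\ell k}=O(\ell^2/k^2)$. Since $\E\|x_\ell\|^4=O(\ell^{-2})$, the covariance of $x_{\ell,a}x_{\ell,a'}$ and $x_{k,a}x_{k,a'}$ is $O(k^{-2})$. Each entry of the sum thus has variance $O(\ln t)$, and Chebyshev's inequality applies.

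In general, split $D_{s,k}-\theta^c_s$ into a bounded centered part and a centered part with second moment at most $\epsilon^2$. By the Cauchy--Schwarz inequality, removing the second part changes the sum by $O(\epsilon\ln t)$ in $L^1$, and changes $\bar\Sigma_D$ by $O(\epsilon)$. Let $\epsilon\to0$. \eop

\noindent\textbf{Proof of Theorem \ref{thm:clt}.}
Almost surely, all $x_\ell$ lie in the range $\mathcal R$ of $\bar\Sigma_D$. Projecting the columns of $g$ onto $\mathcal R$ changes neither $g^\intercal x_\ell$ nor the limit law, so we may make this replacement. Write
\[
X_{\ell,r}=\mu(\theta^c)+g^\intercal x_\ell+\chi_\ell+\varepsilon_{\ell,r},
\]
where $\chi_\ell$ is the Taylor remainder. Almost surely, $x_\ell\to0$ and $\vartheta_\ell=\hat\theta_\ell$ for all large $\ell$. By differentiability, for each $\epsilon>0$ we have $\|\chi_\ell\|\le\epsilon\|x_\ell\|$ for all large $\ell$. Together with Lemma \ref{lem:H}, this gives
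\begin{equation}\label{eq:rem}
\sum_{\ell\le t}m(\ell)\|\chi_\ell\|^2=o_p(\ln t),\qquad \frac1{M(t)}\sum_{\ell\le t}m(\ell)\|\chi_\ell\|=o_p(t^{-1/2}).
\end{equation}

The definition of $\hat g_t$ gives
\[
(H_t+\mathrm{Id})(\hat g_t-g)=-g+\sum_{\ell\le t}m(\ell)(x_\ell-\bar x_t)\chi_\ell^\intercal+\sum_{\ell\le t}\sum_{r\le m(\ell)}(x_\ell-\bar x_t)\varepsilon_{\ell,r}^\intercal .
\]
The first sum is $o_p(\ln t)$, by the Cauchy--Schwarz inequality, \eqref{eq:rem} and $\mathrm{tr}\,H_t=O_p(\ln t)$. Given the data, the second sum has second moment at most $\mathrm{tr}\,H_t\cdot\sup_\ell\mathrm{tr}\,\Sigma(\vartheta_\ell)$. The supremum is almost surely finite, so this sum is $O_p(\sqrt{\ln t})$. All columns on the right lie in $\mathcal R$. This subspace is invariant under $H_t$, and on it $H_t/\ln t$ has a positive definite limit. Hence $\hat g_t\to g$ in probability.

Let $\bar\varepsilon_t$ and $\bar\chi_t$ be the averages of $\varepsilon_{\ell,r}$ and $\chi_\ell$ over all $M(t)$ replications. Then
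\[
\tilde\mu_t-\mu(\theta^c)=g^\intercal x_t+\bar\varepsilon_t+\bar\chi_t+(\hat g_t-g)^\intercal(x_t-\bar x_t).
\]
The last two terms are $o_p(t^{-1/2})$. The classical central limit theorem gives $\sqrt t\,x_t\Rightarrow\mathcal N(0,\bar\Sigma_D)$. For almost every data stream, $\Sigma(\vartheta_\ell)\to\Sigma(\theta^c)$, and uniform integrability gives Lindeberg's condition. So, conditionally on the data, $\sqrt t\,\bar\varepsilon_t\Rightarrow\mathcal N(0,\Sigma(\theta^c)/\bar m)$. As in \cite{WWZ}, conditioning on the data and applying dominated convergence shows that the joint characteristic function converges to the product of the two limits. \eop

\end{document}
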